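\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\TF}{\operatorname{TF}}
\newcommand{\ind}{\operatorname{ind}}
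\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The gaps between the cones of $\mathbf{g}$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the region outside the g-vector fan of an arbitrary finite-dimensional algebra along rational planes. We prove that on such a plane the fan can end only at rays of rational or quadratic irrational slope, and that each of the quadratic ones bounds a sector of wild g-vectors. In particular, every point of a rational plane outside the fan is a limit of rational points outside the fan. As an application, we describe the irrational accumulation points of the slopes of stable modules for any rational slope function, and obtain a second Brauer--Thrall theorem for these modules. Moreover, we construct algebras whose exchange graph of $2$-term silting complexes has infinitely many connected components. This answers a question of Aoki, Higashitani, Iyama, Kase and Mizuno.
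\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cones of the $2$-term presilting complexes of a finite-dimensional algebra $\Lambda$ form its g-vector fan. By Br\"ustle, Smith and Treffinger \cite{BST19} and Asai \cite{As21}, the maximal cones are the chambers of the wall-chamber structure, and the fan is complete exactly when $\Lambda$ is $\tau$-tilting finite \cite{DIJ19,As21}. For every other algebra, one would like to know where the fan ends and what lies beyond it.

The lattice points beyond the fan have been studied through the generic decompositions of Derksen and Fei \cite{DF15}. Asai and Iyama \cite{AI24} related these decompositions to $\TF$-equivalence classes. Haerizadeh and Yassemi \cite{HY25} investigated the resulting cones and a conjectural description of the $\TF$-equivalence class of a g-vector, to which Yan and Zhu \cite{YZ26} have since given a counterexample.

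However, the fan need not end at lattice points. For the Kronecker quiver with $m\ge 3$ arrows, the chambers accumulate at the two rays whose slopes solve $t^2-mt+1=0$, and all g-vectors between these rays are wild. This picture is explained by the Tits form. A similar picture for standard scattering diagrams of rank two is explained by mutation (see \cite{GL23}). Neither explanation is available for a general algebra. Already with two simple modules, every complete sign-coherent fan occurs, and the chambers can fall into any finite number of connected components \cite{AHIKM23}. It is not even known whether the complement of an incomplete fan must contain a lattice point.

\begin{conjecture}[Demonet {\cite[Question 3.49]{De17}}]\label{conj}
If $\Lambda$ is $\tau$-tilting infinite, then some g-vector lies outside the g-vector fan.
\end{conjecture}

Mousavand and Paquette \cite{MP26} recently proved that such a g-vector yields infinitely many bricks of the same dimension. Thus, Conjecture \ref{conj} implies the second brick-Brauer--Thrall conjecture.

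The main purpose of this paper is to show that the quadratic irrationalities of the Kronecker quivers are universal. A \emph{rational plane} is a two-dimensional subspace $\Pi$ of $K_0(\proj\Lambda)_\R$ spanned by g-vectors. A non-zero vector of $\Pi$ is called \emph{rational}, \emph{irrational} or \emph{quadratic} if its slope with respect to a basis of g-vectors is so. A \emph{sector} is an open cone spanned by two linearly independent vectors. Our first result holds for every algebra, with any number of simple modules.

\begin{theorem}[\ref{thm:plane}]\label{intro:plane}
Let $\theta$ be an irrational vector of a rational plane $\Pi$. Then $\theta$ lies in a sector $I\subseteq\Pi$ for which one of the following holds.
\begin{itemize}
\item[$(1)$] $I\subseteq[\theta]_{\TF}$.
\item[$(2)$] $I$ does not meet the g-vector fan.
\item[$(3)$] $\theta$ is quadratic and lies outside the g-vector fan, and all g-vectors of $I$ on one side of $\theta$ are wild.
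\end{itemize}
\end{theorem}

\begin{corollary}[\ref{cor:boundary} and \ref{cor:two}]
On any rational plane, the boundary of the g-vector fan consists of rational and quadratic rays, and each quadratic one bounds a sector of wild g-vectors.

If $\Lambda$ has two simple modules, then the slope of an irrational boundary ray is a root of an integral quadratic polynomial of discriminant less than $m^2$, where $m$ is the larger off-diagonal entry of the Cartan matrix.
\end{corollary}

So the boundary never meets a rational plane in a Cantor set, or in a ray of cubic or transcendental slope. The bound is nearly attained by the Kronecker quivers, which have discriminant $m^2-4$.

Secondly, Theorem \ref{intro:plane} gives the statement of Conjecture \ref{conj} on each rational plane, in a local form.

\begin{corollary}[\ref{cor:dense} and \ref{cor:connected}]
Every point of a rational plane $\Pi$ outside the g-vector fan is a limit of rational points of $\Pi$ outside the fan. Moreover, if the exchange graph of $2$-term silting complexes of $\Lambda$ is disconnected, then some g-vector lies outside the fan.
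\end{corollary}

We do not prove Conjecture \ref{conj} itself. Our method says nothing about points that lie on no rational plane (see Remark \ref{rem:limits}).

Thirdly, we consider stable modules. Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK14} showed that the phases of the stable objects of an acyclic quiver are finite in number in the Dynkin case and have at most two limit points in the Euclidean case. In the remaining cases, they are dense in an arc for suitable stability conditions. The following theorem applies to every algebra and every rational slope function.

\begin{theorem}[\ref{thm:slopes}]
Let $\mu$ be a rational slope function, and let $\Sigma\subseteq\Q$ be the set of slopes of the $\mu$-stable modules.
\begin{itemize}
\item[$(1)$] Each irrational accumulation point of $\Sigma$ is an interior point or a quadratic endpoint of an open interval $J$ with $J\cap\Q\subseteq\Sigma$.
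\item[$(2)$] If there are infinitely many $\mu$-stable modules, then infinitely many of them have the same dimension vector.
\end{itemize}
\end{theorem}

Finally, we show that the gaps can cut the fan into infinitely many pieces. Aoki, Higashitani, Iyama, Kase and Mizuno \cite[Section 1]{AHIKM23} ask whether the exchange graph of $2$-term silting complexes of a finite-dimensional algebra can have infinitely many connected components. Let $\Gamma$ be the algebra with radical square zero whose quiver has two vertices and two arrows in each direction between them.

\begin{theorem}[\ref{thm:components}]
There is a surjection from the set of connected components of the exchange graph of $\Lambda\otimes_k\Gamma$ onto the set of basic $2$-term silting complexes of $\Lambda$. In particular, there are infinitely many components whenever $\Lambda$ is $\tau$-tilting infinite.
\end{theorem}

The proof of Theorem \ref{intro:plane} has two steps. In Section \ref{sec:E}, we show that the generic $E$-invariant has an asymptotic version $\eps(g,h)$, which is convex in each variable and still takes \emph{integer} values on g-vectors. This is a two-variable analogue of Fei's tropical $F$-polynomial \cite{Fe23}, and it takes the place of the Euler form. In Section \ref{sec:cf}, we evaluate such a function at the convergents of an irrational vector $\theta$ with $\eps(\theta,\theta)=0$. Integrality then forces $\eps$ either to vanish near $(\theta,\theta)$, or to dominate a non-zero integral bilinear form for which $\theta$ is isotropic.

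\section{Conventions}

Throughout, $\Lambda$ is a basic finite-dimensional algebra over an algebraically closed field $k$, with indecomposable projective modules $P_{(1)},\ldots,P_{(n)}$. All modules are finite-dimensional and are counted up to isomorphism. We write $\hom$ for $\dim_k\Hom$ and $\nu$ for the Nakayama functor.

A \emph{g-vector} is an element of $K_0(\proj\Lambda)\cong\Z^n$. The pairing $\langle[P],M\rangle=\hom(P,M)$ is extended linearly to $K_0(\proj\Lambda)_\R$. We write $\Cone\{x_1,\ldots,x_s\}=\sum_i\R^{\ge0}x_i$ and $\Cone^\circ\{x_1,\ldots,x_s\}=\sum_i\R^{>0}x_i$. A function is \emph{sublinear} if it is subadditive and positively homogeneous; such a function is convex. A linear or bilinear form is \emph{integral} if it takes integer values on the lattice.

\section{Preliminaries and background}

A \emph{presentation} is a morphism $a\colon P_a^{-1}\to P_a^0$ in $\proj\Lambda$, which we also regard as a $2$-term complex. Its g-vector is $[a]=[P_a^0]-[P_a^{-1}]$. For presentations $a$ and $b$, let $e(a,b)$ be the dimension of $\Hom_{K^b(\proj\Lambda)}(a,b[1])$. This space is the cokernel of
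\begin{equation}\label{eq:d}
\Hom(P_a^{-1},P_b^{-1})\oplus\Hom(P_a^0,P_b^0)\longrightarrow\Hom(P_a^{-1},P_b^0),\qquad (f,f')\longmapsto bf-f'a.
\end{equation}
For a module $M$, the map $\Hom(a,M)$ has kernel $\Hom(\Coker a,M)$, and its cokernel is dual to $\Hom(M,\Ker\nu a)$. Hence
\begin{equation}\label{eq:AR}
\langle[a],M\rangle=\hom(\Coker a,M)-\hom(M,\Ker\nu a),\qquad e(a,b)=\hom(\Coker b,\Ker\nu a).
\end{equation}

Write a g-vector as $g=[P^{g+}]-[P^{g-}]$, where $P^{g+}$ and $P^{g-}$ have no common non-zero summand, and put $\Hom_\Lambda(g)=\Hom(P^{g-},P^{g+})$. The \emph{generic $E$-invariant} \cite{DF15} is
\[
e(g,h)=\min\{e(a,b)\mid a\in\Hom_\Lambda(g),\ b\in\Hom_\Lambda(h)\}.
\]
The g-vector $g$ is \emph{tame} if $e(g,g)=0$, and \emph{wild} otherwise. The algebra is \emph{$E$-tame} if all of its g-vectors are tame.

A general presentation $P^{g-}\oplus P\to P^{g+}\oplus P$ has an invertible component $P\to P$, so it is homotopy equivalent to an element of $\Hom_\Lambda(g)$. By semicontinuity, $e([a],[b])\le e(a,b)$ for all presentations $a$ and $b$. Taking direct sums, we see that $e(g,h)$ is subadditive in each variable. Moreover,
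\begin{equation}\label{eq:bound}
e(g,h)\le\hom(P^{g-},P^{h+}).
\end{equation}

For $\theta\in K_0(\proj\Lambda)_\R$, let $\overline{\cT}_\theta$ (respectively, $\cT_\theta$) consist of the modules on all of whose non-zero quotients $\langle\theta,-\rangle$ is non-negative (respectively, positive). Let $\overline{\cF}_\theta$ (respectively, $\cF_\theta$) consist of the modules on all of whose non-zero submodules it is non-positive (respectively, negative). The \emph{$\theta$-semistable} modules form the wide subcategory $\cW_\theta=\overline{\cT}_\theta\cap\overline{\cF}_\theta$. The \emph{$\TF$-equivalence class} $[\theta]_{\TF}$ is the set of all $\eta$ with $\overline{\cT}_\eta=\overline{\cT}_\theta$ and $\overline{\cF}_\eta=\overline{\cF}_\theta$.

\begin{proposition}[{\cite[Theorem 4.3]{AI24}}; see also \cite{Fe23}]\label{prop:AI}
Let $h$ be a g-vector. If $M\in\overline{\cT}_h$, then $\Hom(M,\Ker\nu b)=0$ for some $t\in\N$ and $b\in\Hom_\Lambda(th)$. If $M\in\overline{\cF}_h$, then $\Hom(\Coker b,M)=0$ for some $t\in\N$ and $b\in\Hom_\Lambda(th)$.
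\end{proposition}

\begin{proposition}[{\cite[Theorem 4.4]{DF15}, \cite[Theorem 3.14]{AI24}}]\label{prop:sum}
If $e(g,h)=e(h,g)=0$, then $\Cone^\circ\{g,h\}$ is contained in a single $\TF$-equivalence class.
\end{proposition}

Indeed, the generic decomposition of $g+h$ is then the union of those of $g$ and $h$, and the open cone spanned by its summands lies in $[g+h]_{\TF}$.

A $2$-term complex $U$ is \emph{presilting} if $e(U,U)=0$. If $U_1,\ldots,U_s$ are its non-isomorphic indecomposable summands, we put $|U|=s$ and
\[
\fC_U=\Cone\{[U_1],\ldots,[U_s]\},\qquad \fC_U^\circ=\Cone^\circ\{[U_1],\ldots,[U_s]\}.
\]
It is \emph{silting} if $|U|=n$. We denote by $\fG$ the union of all the cones $\fC_U$, and refer to it as the \emph{g-vector fan}. We use the following facts from \cite{AIR14} and \cite[Section 6]{DIJ19}.
\begin{itemize}
\item The vectors $[U_i]$ are part of a basis of $K_0(\proj\Lambda)$, and $U$ is determined by $[U]$.
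\item The open cones of the basic presilting complexes are pairwise disjoint. So any two closed cones meet in a common face.
\item Each basic presilting complex $U$ is a summand of a basic silting complex, and of exactly two if $|U|=n-1$.
\end{itemize}
The \emph{exchange graph} has the basic $2$-term silting complexes as vertices, and two of them are joined if they share $n-1$ summands. For a presilting complex $U$, put
\[
\fN_U=\{\eta\in K_0(\proj\Lambda)_\R\mid \Coker U\in\cT_\eta,\ \Ker\nu U\in\cF_\eta\}.
\]
This is an open convex cone, since it is given by finitely many strict linear inequalities.

\begin{proposition}[\cite{Yu18,BST19,As21}]\label{prop:fan}
Let $U$ and $V$ be basic $2$-term presilting complexes, and let $\theta\in\fC_V^\circ$.
\begin{itemize}
\item[$(1)$] $[\theta]_{\TF}=\fC_V^\circ$.
\item[$(2)$] $\cW_\theta$ consists of the modules $M$ for which $\Hom(V,M)$ is bijective. It has $n-|V|$ simple objects.
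\item[$(3)$] $\theta\in\fN_U$ if and only if $U$ is a summand of $V$.
\end{itemize}
Moreover, every g-vector $g$ with $\cW_g=\{0\}$ lies in $\fG$.
\end{proposition}

For $(1)$, $(3)$ and the last assertion, see \cite[Proposition 3.11, Lemma 3.13 and Theorem 3.17]{As21}. By $(1)$, a $\TF$-equivalence class is either contained in $\fG$ or disjoint from it.

\section{\texorpdfstring{The asymptotic $E$-invariant}{The asymptotic E-invariant}}\label{sec:E}

The function $e(g,h)$ is subadditive but need not be homogeneous. In this section, we show that it can be made homogeneous without losing its integrality. The first lemma is a case of the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS17}.

\begin{lemma}\label{lem:div}
For g-vectors $g,h$ and $m,l\in\N$, the integer $e(mg,lh)$ is divisible by $m$ and by $l$.
\end{lemma}

\begin{proof}
Choose a pair $(a_0,b)$ at which the minimum $e(mg,lh)$ is attained, and keep $b$ fixed. If $a_1,\ldots,a_r$ is a basis of $\Hom_\Lambda(g)$, then the elements of $\Hom_\Lambda(mg)$ are the sums $a=\sum_ia_i\otimes X_i$ with $X_i\in M_m(k)$. In suitable bases, the map \eqref{eq:d} has the form
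\[
L_0\otimes 1_m+\sum_{i=1}^rL_i\otimes X_i^{\mathrm{T}}
\]
with constant matrices $L_i$, and its target has dimension divisible by $m$. Its maximal rank is its rank over the field $K$ of rational functions in the entries of the $X_i$.

By a theorem of Amitsur (see \cite[Section 3.2]{Ro80}), the $k$-algebra generated by generic $m\times m$ matrices lies in a division subring $D$ of $M_m(K)$. A matrix over $D$ can be brought to the form $\left(\begin{smallmatrix}1_s&0\\0&0\end{smallmatrix}\right)$ by invertible row and column operations over $D$, so its rank over $K$ is $sm$. Therefore $m$ divides $e(mg,lh)$. The argument for $l$ is symmetric.
\end{proof}

\begin{theorem}\label{thm:eps}
For all g-vectors $g$ and $h$, the limit
\[
\eps(g,h):=\lim_{m,l\to\infty}\frac{e(mg,lh)}{ml}=\inf_{m,l}\frac{e(mg,lh)}{ml}
\]
exists and is an integer. If it is zero, then $e(tg,th)=0$ for some $t\in\N$. Moreover, $\eps$ extends to a continuous function $K_0(\proj\Lambda)_\R\times K_0(\proj\Lambda)_\R\to\R^{\ge0}$ that is sublinear in each variable.
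\end{theorem}

\begin{proof}
Fix $m_0,l_0\in\N$. Dividing $m$ by $m_0$ and $l$ by $l_0$ with remainder, subadditivity and \eqref{eq:bound} give
\[
e(mg,lh)\le\frac{ml}{m_0l_0}\,e(m_0g,l_0h)+O(m+l).
\]
Hence the limit exists and equals the infimum. By Lemma \ref{lem:div}, the quotient $e(mg,(m+1)h)/m(m+1)$ is an integer. So it equals $\eps(g,h)$ for large $m$. If this value is zero, subadditivity shows that $t=m(m+1)$ has the required property.

Being a limit, $\eps$ is subadditive and homogeneous for positive integers in each variable. Thus it extends to rational vectors. By \eqref{eq:bound}, there is a constant $L$ with $\eps(g,h)\le L\|g\|\|h\|$. Subadditivity now gives $|\eps(g,h)-\eps(g',h)|\le L\|g-g'\|\|h\|$, and likewise in the second variable. So $\eps$ extends continuously to real vectors.
\end{proof}

\begin{definition}
A vector $\theta\in K_0(\proj\Lambda)_\R$ is \emph{stably wild} if $\eps(\theta,\theta)>0$.
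\end{definition}

This is an open condition. A g-vector is stably wild if and only if all of its positive multiples are wild. The next lemma shows how $\eps$ detects the fan and the $\TF$-equivalence classes.

\begin{lemma}\label{lem:detect}
The following statements hold.
\begin{itemize}
\item[$(1)$] If $\theta\in\fG$, then $\eps(\theta,\eta)=\eps(\eta,\theta)=0$ for all $\eta$ in a neighborhood of $\theta$. In particular, stably wild vectors lie outside $\fG$.
\item[$(2)$] If $g$ and $h$ are g-vectors with $\eps(g,h)=\eps(h,g)=0$, then $\Cone^\circ\{g,h\}$ is contained in a single $\TF$-equivalence class.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta\in\fC_U^\circ$. By Proposition \ref{prop:fan}, $\fN_U$ is a neighborhood of $\theta$. Let $h\in\fN_U$ be a g-vector. By Proposition \ref{prop:AI} and \eqref{eq:AR}, there are presentations $b$ and $b'$, whose g-vectors are positive multiples of $h$, with $e(b,U)=e(U,b')=0$. Hence $\eps(h,[U_i])=\eps([U_i],h)=0$ for each summand $U_i$ of $U$. By sublinearity, $\eps(h,\theta)=\eps(\theta,h)=0$. Now $(1)$ follows by homogeneity and continuity.

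In $(2)$, Theorem \ref{thm:eps} and subadditivity give $t\in\N$ with $e(tg,th)=e(th,tg)=0$. So Proposition \ref{prop:sum} applies.
\end{proof}

\section{Sublinear functions and continued fractions}\label{sec:cf}

This section does not involve the algebra. Let $\phi\colon\R^2\times\R^2\to\R^{\ge0}$ be sublinear in each variable and integer-valued on $\Z^2\times\Z^2$. The transpose $\phi^*(v,w)=\phi(w,v)$ has the same properties. By sublinearity, there is a constant $L$ such that
\begin{equation}\label{eq:Lip}
|\phi(v,w)-\phi(v',w)|\le L\|v-v'\|\|w\|
\end{equation}
for all $v,v',w$, and the same holds for $\phi^*$. Fix $\theta=(1,\alpha)$ with $\alpha$ irrational, and assume that $\phi(\theta,\theta)=0$. Our aim is the following theorem.

\begin{theorem}\label{thm:numerical}
There is a sector $I$ containing $\theta$ for which one of the following holds.
\begin{itemize}
\item[$(\mathrm{a})$] $\phi=0$ on $I\times I$.
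\item[$(\mathrm{b})$] There is a non-zero integral bilinear form $C$ with $C(\theta,\theta)=0$ and $\phi\ge C$ on $I\times I$.
\end{itemize}
\end{theorem}

We recall some facts on continued fractions \cite{Kh64}. Let $a_j$ be the partial quotients and $p_j/q_j$ the convergents of $\alpha$, and put $x_j=(q_j,p_j)$. For $w=(q,p)$, let $\delta(w)=|q\alpha-p|$. This function is linear on each side of the line $\R\theta$. Write $\delta_j=\delta(x_j)=\|x_j-q_j\theta\|$. Then $x_j$ and $x_{j+1}$ form a basis of $\Z^2$ and lie on opposite sides of $\theta$. The sequence $\delta_j$ is strictly decreasing, and
\begin{equation}\label{eq:cf}
x_{j+1}=a_{j+1}x_j+x_{j-1},\qquad q_{j+1}\delta_j+q_j\delta_{j+1}=1.
\end{equation}
Moreover, if the $a_j$ are bounded, then there is $c>0$ such that
\begin{equation}\label{eq:bad}
|\ell(\theta)|\ge c/\|\ell\|\quad\text{for every non-zero integral linear form }\ell.
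\end{equation}

We use the following consequence of convexity repeatedly.

\begin{remark}\label{rem:convex}
Let $f$ be a sublinear function and $\ell$ a linear form on $\R^2$. Suppose that they agree at two linearly independent vectors $x,y$ and at one point of $\Cone^\circ\{x,y\}$. Then $f=\ell$ on $\Cone\{x,y\}$, and $f\ge\ell$ on $\R^2$. Indeed, the convex function $f-\ell$ is non-positive on the cone and vanishes at an interior point, so it vanishes on the cone. That point is then a local, hence a global, minimum.
\end{remark}

The next lemma is a form of Thurston's observation that an integral norm is polyhedral \cite{Th86}.

\begin{lemma}\label{lem:linear}
A sublinear function $f$ on $\R^2$ that is integer-valued on $\Z^2$ agrees with an integral linear form near $\theta$.
\end{lemma}

\begin{proof}
Let $\ell_j$ be the integral linear form that agrees with $f$ at $x_j$ and $x_{j+1}$. Then $\ell_j(1,t)$ is a chord of the Lipschitz function $f(1,t)$ over an interval that shrinks to $\alpha$. So the forms $\ell_j$ are bounded, and $\ell_j(\theta)\to f(\theta)$. Being integral, they are finite in number. Hence $\ell_j(\theta)=f(\theta)$ for some $j$, and Remark \ref{rem:convex} applies.
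\end{proof}

For $w\in\Z^2$, let $\ell_w$ be the integral linear form that agrees with $\phi(-,w)$ near $\theta$. By \eqref{eq:Lip}, $\|\ell_w\|\le L\|w\|$. Since $\alpha$ is irrational, an integral linear form is determined by its value at $\theta$.

\begin{lemma}\label{lem:criteria}
The following statements hold.
\begin{itemize}
\item[$(1)$] If $\phi(\theta,-)$ vanishes near $\theta$, then $(\mathrm{a})$ holds.
\item[$(2)$] If $\phi(\theta,-)$ or $\phi(-,\theta)$ is linear and non-zero on $\Cone\{\theta,z\}$ for some $z\notin\R\theta$, then $(\mathrm{b})$ holds.
\end{itemize}
\end{lemma}

\begin{proof}
$(1)$ For large $j$, the forms $\ell_{x_j}$ and $\ell_{x_{j+1}}$ vanish at $\theta$, so they are zero. Hence $\phi(v,x_j)=\phi(v,x_{j+1})=0$ for $v$ near $\theta$. By sublinearity, $\phi(v,-)$ vanishes on $\Cone\{x_j,x_{j+1}\}$ for these $v$.

$(2)$ By symmetry, we may consider $\phi(\theta,-)$. Choose a basis $x,y$ of $\Z^2$ inside $\Cone^\circ\{\theta,z\}$. The linearity of $\phi(\theta,-)$ gives $\ell_{x+y}(\theta)=\ell_x(\theta)+\ell_y(\theta)$, and hence $\ell_{x+y}=\ell_x+\ell_y$. Define an integral bilinear form by
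\[
C(v,sx+ty)=s\,\ell_x(v)+t\,\ell_y(v).
\]
For $v$ near $\theta$, the functions $\phi(v,-)$ and $C(v,-)$ agree at $x$, $y$ and $x+y$. By Remark \ref{rem:convex}, $\phi(v,w)\ge C(v,w)$ for these $v$ and all $w$. Moreover, $C(\theta,-)$ and $\phi(\theta,-)$ are linear on $\Cone\{\theta,z\}$ and agree at $x$ and $y$. So they agree on this cone. Therefore $C\ne0$ and $C(\theta,\theta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:numerical}]
Since $\phi(\theta,-)$ is sublinear and vanishes at $\theta$, the quotient $\phi(\theta,w)/\delta(w)$ has a finite limit as the ray of $w$ tends to that of $\theta$ from a given side. We call this limit the \emph{rate} of $\phi$ on that side. The rates of $\phi^*$ are defined in the same way. We distinguish two cases.

\medskip\noindent\textbf{First case:} The partial quotients are bounded. Let $j$ run through the indices of one parity, and let $\gamma$ be the rate of $\phi$ on the side of these $x_j$. Then $\ell_{x_j}(\theta)=\phi(\theta,x_j)=(\gamma+o(1))\delta_j$. By \eqref{eq:cf},
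\[
a_{j+4}x_j+a_{j+2}x_{j+4}=b_jx_{j+2},\qquad\text{where } b_j=a_{j+2}+a_{j+4}+a_{j+2}a_{j+3}a_{j+4}.
\]
The three vectors lie on the same side of $\theta$, so the same relation holds for $\delta_j$, $\delta_{j+4}$ and $\delta_{j+2}$. Thus the integral linear form
\[
m_j=a_{j+4}\ell_{x_j}+a_{j+2}\ell_{x_{j+4}}-b_j\ell_{x_{j+2}}
\]
satisfies $\|m_j\|=O(q_j)$ and $m_j(\theta)=o(\delta_j)=o(1/q_j)$. By \eqref{eq:bad}, $m_j=0$ for large $j$. By Remark \ref{rem:convex}, $\phi(\theta,-)$ is then linear on $\Cone\{x_j,x_{j+4}\}$. Consecutive cones of this kind overlap in a sector, so $\phi(\theta,-)$ is linear on $\Cone\{\theta,x_j\}$ for large $j$.

This holds for both parities. If one of the two linear functions is non-zero, we apply Lemma \ref{lem:criteria}$(2)$. Otherwise, we apply Lemma \ref{lem:criteria}$(1)$.

\medskip\noindent\textbf{Second case:} The partial quotients are unbounded. Let $j$ run through a sequence of indices of the same parity along which $a_{j+1}\to\infty$. By \eqref{eq:cf}, along this sequence
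\[
q_j\delta_j\to0,\qquad q_j\delta_{j-1}\to1.
\]
Let $\gamma$ and $\gamma^*$ be the rates of $\phi$ and $\phi^*$ on the side of $x_{j-1}$. By \eqref{eq:Lip},
\[
\phi(x_j,w)=q_j\,\phi(\theta,w)+o(1)\qquad\text{for } w\in\{x_j,\ x_{j-1},\ x_{j-1}+x_j\}.
\]
We have $\phi(\theta,x_j)=O(\delta_j)$. The vector $x_{j-1}+x_j$ lies on the side of $x_{j-1}$, and $\delta(x_{j-1}+x_j)=\delta_{j-1}-\delta_j$. So the three values of $\phi(x_j,-)$ tend to $0$, $\gamma$ and $\gamma$. As they are integers, for large $j$ we have
\[
\phi(x_j,x_j)=0,\qquad \phi(x_j,x_{j-1})=\phi(x_j,x_{j-1}+x_j)=\gamma.
\]
By Remark \ref{rem:convex}, $\phi(x_j,w)=\gamma|\det(x_j,w)|$ on $\Cone\{x_j,x_{j-1}\}$. This cone contains $\theta$, so $\phi(x_j,\theta)=\gamma\delta_j$. Applying Remark \ref{rem:convex} to $\theta$ and two such vectors $x_j$, and then exchanging $\phi$ and $\phi^*$, we obtain
\[
\phi(-,\theta)=\gamma\,\delta\quad\text{and}\quad\phi(\theta,-)=\gamma^*\delta\quad\text{on }\Cone\{\theta,x_j\}
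\]
for large $j$ in the sequence. If $\gamma$ or $\gamma^*$ is non-zero, we are done by Lemma \ref{lem:criteria}$(2)$.

Suppose that $\gamma=\gamma^*=0$. Then the rates of $\phi$ and $\phi^*$ vanish on both sides. Now let $j$ run through all indices, and write $\ell_{x_j}(1,s)=u_j+v_js$. The number $v_j/q_j$ is the derivative at $\alpha$ of the convex function $s\mapsto\phi((1,s),x_j/q_j)$. These functions converge pointwise to $s\mapsto\phi((1,s),\theta)$, which is differentiable at $\alpha$ with derivative zero. By convexity, $v_j=o(q_j)$. Moreover, $\ell_{x_j}(\theta)=\phi(\theta,x_j)=o(\delta_j)$. So for $i\in\{j,j+1\}$, we get from \eqref{eq:cf} that
\[
|\ell_{x_j}(x_i)|\le q_i\,\ell_{x_j}(\theta)+|v_j|\,\delta_i=o(q_{j+1}\delta_j)+o(q_j\delta_j)=o(1).
\]
These values are integers, so $\ell_{x_j}=0$ for large $j$. Thus $\phi(\theta,-)$ vanishes at $x_j$ and $x_{j+1}$, and hence near $\theta$. Lemma \ref{lem:criteria}$(1)$ completes the proof.
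\end{proof}

\section{Main results}

We first apply the last two sections to the g-vector fan, and then to the slopes of stable modules. The last subsection, on exchange graphs, uses only the facts recalled in Section 3.

\subsection{The g-vector fan along a rational plane}

\begin{theorem}\label{thm:plane}
Let $\theta$ be an irrational vector of a rational plane $\Pi$. Then $\theta$ lies in a sector $I\subseteq\Pi$ for which one of the following holds.
\begin{itemize}
\item[$(1)$] $I\subseteq[\theta]_{\TF}$.
\item[$(2)$] $I\cap\fG=\emptyset$.
\item[$(3)$] $\theta$ is quadratic, $\theta\notin\fG$, and one of the two components of $I\setminus\R\theta$ consists of stably wild vectors.
\end{itemize}
\end{theorem}

\begin{proof}
If $\theta$ is stably wild, then so are all nearby vectors, and $(2)$ holds by Lemma \ref{lem:detect}$(1)$. So assume that $\eps(\theta,\theta)=0$. Identify $\Pi\cap K_0(\proj\Lambda)$ with $\Z^2$ in such a way that $\theta$ is a positive multiple of $(1,\alpha)$. By Theorem \ref{thm:eps}, we may apply Theorem \ref{thm:numerical} to the restriction of $\eps$ to $\Pi\times\Pi$.

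In case $(\mathrm{a})$, choose g-vectors $g,h\in I$ on opposite sides of $\theta$. By Lemma \ref{lem:detect}$(2)$, the sector $\Cone^\circ\{g,h\}$ satisfies $(1)$.

In case $(\mathrm{b})$, consider the integral quadratic form $Q(v)=C(v,v)$. Suppose that $Q=0$. Then $C$ is a non-zero multiple of the determinant. So for each $v\in I$, there are $w\in I$ arbitrarily close to $v$ with $\eps(v,w)\ge C(v,w)>0$. By Lemma \ref{lem:detect}$(1)$, assertion $(2)$ holds.

Suppose that $Q\ne0$. As $Q(\theta)=0$, the irrational number $\alpha$ is quadratic and is a simple root of $Q(1,t)$. After shrinking $I$, we have $\eps(v,v)\ge Q(v)>0$ on one component of $I\setminus\R\theta$. Finally, $C(\theta,-)$ is non-zero, because $C$ is non-zero and integral and $\alpha$ is irrational. This linear form vanishes at $\theta$, so it takes positive values arbitrarily close to $\theta$. Hence $\theta\notin\fG$ by Lemma \ref{lem:detect}$(1)$, and $(3)$ holds.
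\end{proof}

\begin{corollary}\label{cor:boundary}
Let $\Pi$ be a rational plane. Then the boundary of $\fG\cap\Pi$ in $\Pi$ consists of rational and quadratic rays, and each quadratic one bounds a sector of stably wild vectors. If $\Lambda$ is $E$-tame, then all boundary rays are rational.
\end{corollary}

\begin{proof}
In the first two cases of Theorem \ref{thm:plane}, the sector $I$ is contained in $\fG$ or disjoint from it, so $\theta$ is not on the boundary. The third case produces wild g-vectors.
\end{proof}

Every real quadratic field occurs, since each of them has the form $\Q(\sqrt{m^2-4})$ by Pell's equation. The boundary can also be infinite (see Example \ref{ex:infinite}).

\begin{corollary}\label{cor:two}
Let $n=2$ and $m=\hom(P_{(2)},P_{(1)})$. If $\theta=[P_{(1)}]-t[P_{(2)}]$ lies on the boundary of $\fG$ and $t$ is irrational, then $t$ is a root of an integral quadratic polynomial of discriminant less than $m^2$.
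\end{corollary}

\begin{proof}
We have $t>0$, since the positive quadrant lies in $\fG$. Put $x=[P_{(1)}]$ and $y=-[P_{(2)}]$, so that $\theta=x+ty$. By the proof of Theorem \ref{thm:plane}, we are in case $(\mathrm{b})$ with $Q\ne0$. The convex functions $\eps(\theta,-)-C(\theta,-)$ and $\eps(-,\theta)-C(-,\theta)$ have the local minimum $0$ at $\theta$, so they are non-negative everywhere. By \eqref{eq:bound} and sublinearity,
\[
C(\theta,x)\le tm,\qquad C(\theta,y)\le0,\qquad C(x,\theta)\le0,\qquad C(y,\theta)\le m.
\]
Since $C(\theta,\theta)=0$, it follows that $-m\le C(\theta,y)\le0\le C(y,\theta)\le m$. The discriminant of the polynomial $s\mapsto Q(x+sy)$ is the square of its derivative at the root $t$. So it equals $(C(\theta,y)+C(y,\theta))^2\le m^2$. It is not the square of an integer, as $t$ is irrational.
\end{proof}

At the rational points of the fan, we have the following counterpart of Theorem \ref{thm:plane}.

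\begin{lemma}\label{lem:rational}
Let $x$ and $y$ be linearly independent g-vectors with $x\in\fG$. Then, for large $N$, the sector $\Cone^\circ\{x,y+Nx\}$ either lies in a single $\TF$-equivalence class or consists of stably wild vectors.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:detect}$(1)$, $\eps(x,y+sx)=\eps(y+sx,x)=0$ for all large real $s$. By sublinearity, $\psi(s,t)=\eps(y+sx,y+tx)$ is non-increasing in each variable for large $s$ and $t$. Its values at integers are non-negative integers. So $\psi$ is constant for $s,t\ge N$, for some $N$. If the constant is positive, the sector consists of stably wild vectors. In any case $\eps(x,y+Nx)=\eps(y+Nx,x)=0$ for large $N$, so that Lemma \ref{lem:detect}$(2)$ applies.
\end{proof}

\begin{remark}
The proof shows that the first alternative of Lemma \ref{lem:rational} always holds. The constant decides whether this $\TF$-equivalence class is stably wild.
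\end{remark}

\begin{corollary}\label{cor:dense}
Let $\Pi$ be a rational plane.
\begin{itemize}
\item[$(1)$] Every point of $\Pi\setminus\fG$ is a limit of points of $\Pi\setminus\fG$ with rational coordinates.
\item[$(2)$] Let $g,h\in\Pi$ be linearly independent g-vectors, and suppose that every g-vector in $\Cone\{g,h\}$ lies in $\fG$. Then $\Cone\{g,h\}$ is covered by finitely many of the cones $\fC_U^\circ$.
\end{itemize}
\end{corollary}

\begin{proof}
Assertion $(1)$ is clear on rational rays. For an irrational $\theta\notin\fG$, each of the three cases of Theorem \ref{thm:plane} gives a sector outside $\fG$ whose closure contains $\theta$.

For $(2)$, an irrational vector of $\Cone\{g,h\}$ must be in the first case of Theorem \ref{thm:plane}. Together with Lemma \ref{lem:rational}, this shows that each ray of $\Cone\{g,h\}$ has a neighborhood in $\Cone\{g,h\}$ covered by at most three $\TF$-equivalence classes, each containing a g-vector of $\Cone\{g,h\}$. These classes are cones $\fC_U^\circ$ by Proposition \ref{prop:fan}$(1)$. The claim follows by compactness.
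\end{proof}

\begin{corollary}\label{cor:connected}
If every g-vector lies in $\fG$, then the exchange graph of $\Lambda$ is connected.
\end{corollary}

\begin{proof}
We show by descending induction on $|U|$ that the basic silting complexes containing a given basic presilting complex $U$ lie in one component. The case $U=0$ is the assertion. The claim is clear if $|U|\ge n-1$.

Let $|U|\le n-2$, and let $T$ and $T'$ contain $U$. Choose g-vectors $g\in\fC_T^\circ$ and $h\in\fC_{T'}^\circ$ that are linearly independent modulo the span of $\fC_U$. By Corollary \ref{cor:dense}$(2)$, the segment from $g$ to $h$ passes through finitely many cones $\fC_{V_0}^\circ,\ldots,\fC_{V_r}^\circ$, in this order, with $V_0=T$ and $V_r=T'$. The segment lies in the convex set $\fN_U$ and avoids $\fC_U$. So $U$ is a proper summand of each $V_i$, by Proposition \ref{prop:fan}$(3)$.

Of two consecutive cones, one meets the closure of the other. Hence one of $V_i$ and $V_{i+1}$ is a summand of the other, and some silting complex contains both. The induction hypothesis for $V_0,\ldots,V_r$ now connects $T$ to $T'$.
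\end{proof}

\begin{remark}\label{rem:limits}
By Corollary \ref{cor:dense}, the complement of the fan of a counterexample to Conjecture \ref{conj} would meet no rational plane. For $n=3$, any two rays are separated by a rational plane, so this complement would be a totally disconnected set of rays. We do not know how to exclude such a set. The proof of Theorem \ref{thm:numerical} needs lattice vectors of length $q$ at distance $O(1/q)$ from $\R\theta$. A vector on no rational plane need not have such approximations.
\end{remark}

\subsection{Slopes of stable modules}

A \emph{rational slope function} is a function $\mu(M)=\langle\sigma,M\rangle/\langle\rho,M\rangle$ on non-zero modules, where $\sigma$ and $\rho$ are g-vectors and all coordinates of $\rho$ are positive. A non-zero module $M$ is \emph{$\mu$-stable} if $\mu(L)<\mu(M)$ for each non-zero proper submodule $L$. Putting $\theta_t=\sigma-t\rho$, the $\mu$-stable modules of slope $t$ are the simple objects of $\cW_{\theta_t}$.

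\begin{theorem}\label{thm:slopes}
Let $\mu$ be a rational slope function, and let $\Sigma$ be the set of slopes of the $\mu$-stable modules.
\begin{itemize}
\item[$(1)$] Each irrational accumulation point of $\Sigma$ is an interior point or a quadratic endpoint of an open interval $J$ with $J\cap\Q\subseteq\Sigma$.
\item[$(2)$] If there are infinitely many $\mu$-stable modules, then infinitely many of them have the same dimension vector.
\end{itemize}
\end{theorem}

\begin{proof}
If $\sigma$ is proportional to $\rho$, only the simple modules are stable. So assume that $\sigma$ and $\rho$ span a rational plane. We make two observations. If $\theta_t$ and $\theta_{t'}$ are $\TF$-equivalent with $t\ne t'$, then $t\notin\Sigma$, because a module has only one slope. If $t\in\Q$ and $\theta_t\notin\fG$, then $t\in\Sigma$ by Proposition \ref{prop:fan}.

$(1)$ Let $t$ be an irrational accumulation point of $\Sigma$. By the first observation, $\theta_t$ is not in the first case of Theorem \ref{thm:plane}. By the second, the other two cases give the two alternatives of the assertion.

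$(2)$ The set $\Sigma$ is bounded. Suppose that $\theta_t\in\fG$ for all $t\in\Q$. By Corollary \ref{cor:dense}$(2)$ and the first observation, $\Sigma$ is finite. By Proposition \ref{prop:fan}$(2)$, there are at most $n$ stable modules of each slope. This contradicts the hypothesis.

Hence some g-vector $g\notin\fG$ is a positive multiple of some $\theta_t$. The rest of the proof is the argument of Mousavand and Paquette \cite[Section 2]{MP26}, who treat $\rho=[\Lambda]$. We recall it for completeness. No $a\in\Hom_\Lambda(g)$ is presilting. So by \eqref{eq:AR}, there is a non-zero map $\Coker a\to\Ker\nu a$. Choose one whose image $B_a$ has the least dimension. For a non-zero proper submodule $L$ of $B_a$, minimality gives
\[
\Hom(\Coker a,L)=0=\Hom(B_a/L,\Ker\nu a).
\]
By \eqref{eq:AR}, $\langle g,L\rangle<0<\langle g,B_a/L\rangle$. Thus $\mu(L)<t<\mu(B_a/L)$, and $B_a$ is $\mu$-stable. Its dimension is at most that of $P^{g+}$.

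It remains to show that infinitely many modules $B_a$ occur. Otherwise, one module $B$ occurs for a dense set of $a$. The pairs $(a,q)$, where $q\colon P^{g+}\to B$ is surjective and $qa=0$, form an irreducible variety of dimension $\dim\Hom_\Lambda(g)+\langle g,B\rangle$. It dominates $\Hom_\Lambda(g)$, and its fiber over $a$ is open in $\Hom(\Coker a,B)$. Hence $\hom(\Coker a,B)=\langle g,B\rangle$ for general $a$. By \eqref{eq:AR}, this means $\Hom(B,\Ker\nu a)=0$. But $B$ embeds in $\Ker\nu a$ for a dense set of $a$, which is a contradiction.
\end{proof}

\subsection{Exchange graphs with infinitely many components}

Let $\Gamma$ be the algebra from the introduction. It has two indecomposable projective modules $Q_0$ and $Q_1$, with $\Hom(Q_i,Q_i)=k$ and $\Hom(Q_i,Q_{1-i})=kx\oplus ky$, and any product of two of the maps $x,y$ is zero. Put $\Lambda'=\Lambda\otimes_k\Gamma$.

We identify the projective $\Lambda'$-module $(P_0\otimes Q_0)\oplus(P_1\otimes Q_1)$ with the $\Z/2$-graded projective $\Lambda$-module $P=P_0\oplus P_1$. Splitting $\Lambda$-linear maps into their even and odd parts, we have
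\[
\Hom_{\Lambda'}(P,P')=\Hom^{\ev}(P,P')\oplus x\Hom^{\od}(P,P')\oplus y\Hom^{\od}(P,P').
\]
A g-vector of $\Lambda'$ is a pair $(g_0,g_1)$ of g-vectors of $\Lambda$, and we put $\pi(g_0,g_1)=g_0+g_1$. A presentation $a=a_0+xa_x+ya_y$ over $\Lambda'$ gives a family of presentations
\[
a(p)=a_0+p_1a_x+p_2a_y,\qquad p=(p_1,p_2)\in k^2,
\]
over $\Lambda$, all with g-vector $\pi[a]$. The proof of the next lemma uses the ideas of lifting along a central ideal \cite{EJR18} and of localizing silting complexes \cite{IK24}.

\begin{lemma}\label{lem:hartogs}
Let $a$ be a presilting complex over $\Lambda'$ with $[a]=(g_0,g_1)$.
\begin{itemize}
\item[$(1)$] There is a Zariski neighborhood $O$ of the origin in $k^2$ such that $a(p)$ is presilting for all $p\in O\setminus\{0\}$.
\item[$(2)$] Let $V$ be a presilting complex over $\Lambda$ with $g_0+g_1\in\fC_V$, and let $M$ be a $\Lambda$-module for which $\Hom(V,M)$ is bijective. Then $\langle g_0,M\rangle=\langle g_1,M\rangle=0$.
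\end{itemize}
\end{lemma}

\begin{proof}
$(1)$ Let $S=k[x,y]=S^{\ev}\oplus S^{\od}$ be graded by the parity of the degree, and let $\mathfrak{m}=(x^2,xy,y^2)\subseteq S^{\ev}$. The finitely generated $S^{\ev}$-modules
\[
\mathcal{H}(P,P')=\bigl(S^{\ev}\otimes\Hom^{\ev}(P,P')\bigr)\oplus\bigl(S^{\od}\otimes\Hom^{\od}(P,P')\bigr)
\]
are closed under composition, and $\mathcal{H}/\mathfrak{m}\mathcal{H}=\Hom_{\Lambda'}$. Regard $a_0+xa_x+ya_y$ as an element of $\mathcal{H}$. Let $\mathcal{E}$ be the cokernel of the map \eqref{eq:d} for $b=a$, with $\mathcal{H}$ in place of $\Hom$. Since $a$ is presilting, $\mathcal{E}/\mathfrak{m}\mathcal{E}=0$. By Nakayama's lemma, $r\mathcal{E}=0$ for some $r\in1+\mathfrak{m}$. Let $O=\{p\mid r(p)\ne0\}$.

For $p\ne0$, evaluation at $p$ is a surjection $\mathcal{H}(P,P')\to\Hom_\Lambda(P,P')$ that respects composition. So the cokernel of \eqref{eq:d} for the pair $(a(p),a(p))$ is a quotient of $\mathcal{E}$ on which $r$ acts as the scalar $r(p)$. It therefore vanishes for $p\in O\setminus\{0\}$.

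$(2)$ For $p\in O\setminus\{0\}$, the complex $a(p)$ is presilting and its g-vector lies in $\fC_V$. So it is homotopy equivalent to a sum of summands of $V$, and $\Hom(a(p),M)$ is bijective. The determinant of this map is a polynomial in $p$ without zeros on $O\setminus\{0\}$. A polynomial in two variables over an algebraically closed field has no isolated zeros. Hence $\Hom(a_0,M)$ is bijective too. As $a_0$ is even, it is the direct sum of two presentations with g-vectors $g_0$ and $g_1$. Each of them induces a bijection on maps to $M$, and the assertion follows.
\end{proof}

\begin{theorem}\label{thm:components}
For each basic $2$-term silting complex $T$ of $\Lambda\otimes_k\Gamma$, there is a unique basic $2$-term silting complex $\pi_*T$ of $\Lambda$ with $\pi(\fC_T)\subseteq\fC_{\pi_*T}$. The map $\pi_*$ is surjective, and it is constant on the connected components of the exchange graph.

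In particular, if $\Lambda$ is $\tau$-tilting infinite, then the exchange graph of $\Lambda\otimes_k\Gamma$ has infinitely many connected components.
\end{theorem}

\begin{proof}
Write $T=T_1\oplus\cdots\oplus T_{2n}$. By Lemma \ref{lem:hartogs}$(1)$, the complex $\bigoplus_iT_i(p)$ is presilting over $\Lambda$ for a suitable $p$. So all the vectors $\pi[T_i]$ lie in one cone of the fan of $\Lambda$. As $\pi(\fC_T)$ has dimension $n$, this cone belongs to a unique basic silting complex $\pi_*T$.

If $W$ is a basic silting complex of $\Lambda$, then $W\otimes\Gamma$ is presilting by the K\"unneth formula, and its cone is $\fC_W\times\fC_W$. So it is silting, and $\pi_*(W\otimes\Gamma)=W$. This proves surjectivity.

Let $T$ and $T'$ share a summand $U$ with $|U|=2n-1$, and suppose that $\pi_*T\ne\pi_*T'$. Then $\pi(\fC_U)$ lies in the intersection of two different maximal cones. Hence it lies in $\fC_V$ for some presilting complex $V$ of $\Lambda$ with $|V|=n-1$. By Proposition \ref{prop:fan}$(2)$, there is a module $M\ne0$ for which $\Hom(V,M)$ is bijective. By Lemma \ref{lem:hartogs}$(2)$, the g-vector of each summand of $U$ satisfies the two independent equations $\langle g_0,M\rangle=\langle g_1,M\rangle=0$. So these g-vectors span a space of dimension at most $2n-2$. This contradicts their linear independence.
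\end{proof}

For instance, the Kronecker quiver with two arrows gives an algebra of dimension $24$, with four simple modules, whose exchange graph has infinitely many components. The construction also shows that the boundary in Corollary \ref{cor:boundary} can be infinite.

\begin{example}\label{ex:infinite}
Let $\Lambda$ be the path algebra of the Kronecker quiver with $m\ge3$ arrows. The g-vectors $g_0,g_1,\ldots$ of its indecomposable preprojective modules satisfy $g_{j+1}=mg_j-g_{j-1}$, and any two consecutive ones span the cone of a silting complex $W_j$. Let $\Phi$ be the linear map with $\Phi g_j=g_{j+1}$, and fix a rational number $c$ with $0<c<1/(m+1)$. The vectors
\[
\iota(\eta)=(\eta+c\Phi\eta,\ \eta-c\Phi\eta),\qquad\eta\in K_0(\proj\Lambda)_\R,
\]
form a rational plane for $\Lambda\otimes_k\Gamma$. Since $\Phi(g_j+g_{j+1})=(m+1)g_{j+1}-g_j$, the vector $\iota(g_j+g_{j+1})$ lies in the chamber of $W_j\otimes\Gamma$.

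On the other hand, let $M\ne0$ be $g_j$-semistable. Then $\langle g_j+cg_{j+1},M\rangle\ne0$, because $g_j$ and $g_{j+1}$ form a basis. As $\pi\iota(g_j)=2g_j$, Lemma \ref{lem:hartogs}$(2)$ shows that $\iota(g_j)$ lies outside the fan. So on this plane, chambers and gaps alternate infinitely often. They accumulate at the quadratic ray given by an eigenvector of $\Phi$.
\end{example}

\end{document}
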